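# The Growth Rates of Derivational Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article studies which functions occur as the derivational complexity of a finite rewrite system, a question raised by Kobayashi. We determine the polynomial exponents exactly. For a real $\alpha\ge 1$, some string rewrite system has complexity $\Theta(n^\alpha)$ if and only if lower approximations of $\alpha$ to $m$ binary digits can be certified in nondeterministic time $2^{O(2^m)}$. The same exponents occur for the derivational and the runtime complexity of term rewrite systems. The same condition on $\log\beta$ characterises the complexities $\Theta(\beta^n)$ of string rewrite systems. We also realise a large class of subquadratic functions and show that there is no gap above linear complexity. The upper bounds rest on the weight gap principle of Hirokawa and Moser.

## 1 Introduction

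Complexity analysis of rewriting usually starts from a system and asks for a bound. This article treats the inverse problem: given a function, is there a finite system with exactly this complexity, up to constant factors?

Two measures are in common use. The *derivational complexity* of Hofbauer and Lautemann [5] is the maximal length of a derivation from a term of size at most $n$. The *runtime complexity* [4] admits only start terms in which a defined symbol is applied to data.

Kobayashi [8] posed the inverse problem for the derivational complexity of string rewrite systems. He showed that $n^\alpha$ occurs if $\alpha>2$ is sufficiently easy to compute, and obtained a similar result for $\beta^n$. Conversely, he showed that the first $m$ digits of any exponent or base that occurs are computable in time $C^{C^{2^m}}$, for some constant $C$. These conditions do not match, and the sufficient one says nothing below $n^2$. Talambutsa [13] later realised all rational exponents greater than $1$; see also [9] on low complexities. To our knowledge, neither the set of exponents nor the set of bases had been determined.

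We prove the following results.

1. We characterise the exponents. For $\alpha\ge1$, the complexity $\Theta(n^\alpha)$ occurs exactly if $\alpha$ is *certifiable* in the sense of Definition 2.2. The answer is the same for strings and terms, and for derivational and runtime complexity of terms (Theorem 6.3).
2. We characterise the bases. For $\beta>1$, some string rewrite system has complexity $\Theta(\beta^n)$ exactly if $\log\beta$ is certifiable (Theorem 6.4).
3. We realise general classes of superadditive functions, both above $n^{1+\varepsilon}$ (Theorem 4.2) and between $n$ and $n^{2-\varepsilon}$ (Theorem 5.3). In particular, superlinear complexities come arbitrarily close to linear (Corollary 5.4).

For arbitrary functions our necessary and sufficient conditions still differ; see Section 7.

The difficulty is that every string is a start string. A system that simulates a machine must also be fast on corrupted configurations, which the machine never reaches. We handle these with the *weight gap principle* of Hirokawa and Moser [4], which was devised to analyse given systems. It splits the rules into counted and auxiliary ones. It bounds all steps in terms of the counted ones and a weight of the start term, and it asks nothing about how that term arose. We use it as a design rule: a corrupted configuration may use up its initial weight, but it can perform further counted steps only by passing a fresh test.

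Section 2 fixes notation and recalls the principle. Section 3 introduces the systems that we use. Sections 4 and 5 contain the two constructions. Section 6 derives the characterisations, and Section 7 concludes with related work.

## 2 Preliminaries

### 2.1 Rewriting

We use the standard notions of rewriting [2]. All signatures, alphabets and systems are finite, and logarithms are binary. We write TRS for term rewrite system and SRS for string rewrite system.

The *derivation height* $\mathrm{dh}(s)$ is the supremum of the lengths of the derivations from $s$. The derivational complexity $\mathrm{dc}(n)$ is the maximal height of a term or string of size at most $n$. The runtime complexity $\mathrm{rc}(n)$ is defined in the same way for *basic* terms, which consist of a defined symbol applied to constructor terms.

An SRS can be read as a TRS over unary symbols and one constant. It is *orthogonal* if no two redexes in a string overlap. A function $f$ is *superadditive* if $f(m+n)\ge f(m)+f(n)$. The derivational complexity of an SRS is superadditive, since strings can be concatenated.

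### 2.2 The Weight Gap Principle

In [4, Section 6] the weight is given by a matrix interpretation. The argument works for any weight, and we repeat it.

**Lemma 2.1** ([4]). *Let $T$ be closed under a system $\mathcal A\cup\mathcal B$, let $w\colon T\to\mathbb N$, and let $\Delta\in\mathbb N$. Suppose that every $\mathcal B$-step on $T$ decreases $w$, and every $\mathcal A$-step increases $w$ by at most $\Delta$. If every derivation from $s\in T$ has at most $E$ steps of $\mathcal A$, then*
$$\mathrm{dh}(s)\le(1+\Delta)E+w(s).$$

*Proof.* A derivation with $E'\le E$ steps of $\mathcal A$ and $p$ steps of $\mathcal B$ ends with weight at most $w(s)+\Delta E'-p$. Hence $p\le w(s)+\Delta E$. ∎

### 2.3 Growth Rates and Certificates

For a nondecreasing function $a\colon\mathbb N\to\mathbb N$ and $n\ge1$ we put
$$F_a(n)=n\cdot 2^{a(\lfloor\log n\rfloor)}.$$
This function is superadditive, since $F_a(n)/n$ is nondecreasing. If $a$ has bounded increments, then $F_a(2n)=O(F_a(n))$.

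This form loses little generality. Let $f$ be the complexity of a nonempty terminating SRS, and suppose $f(2n)=O(f(n))$. Then $f=\Theta(F_a)$ for $a(k)=\lfloor\log\max(1,f(2^k)/2^k)\rfloor$, which is nondecreasing by superadditivity.

**Definition 2.2.** A function $a\colon\mathbb N\to\mathbb N$ is *certifiable in time* $T$ if some nondeterministic Turing machine accepts exactly the pairs $(1^k,1^t)$ with $t\le a(k)$, and accepts each of them by some computation of at most $T(k)$ steps. A real $\alpha>0$ is *certifiable* if some function $a$ with $a(k)=\alpha k+O(1)$ is certifiable in time $2^{O(k)}$.

For $k=2^m$, the quotient $a(k)/k$ approximates $\alpha$ to within $O(2^{-m})$. This explains the wording of the abstract.

## 3 One-Head Systems

In this section we reduce upper bounds on all strings to upper bounds on single machine configurations.

**Definition 3.1.** Let an alphabet be partitioned into *left letters*, *heads* and *right letters*. A *configuration* is a string $uhv$, where $u$ consists of left letters, $h$ is a head, and $v$ consists of right letters. A *one-head system* is an SRS in which both sides of every rule are configurations.

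**Lemma 3.2.** *Let $f\ge0$ be superadditive. If every configuration $s$ of a one-head system satisfies $\mathrm{dh}(s)=O(f(|s|))$, then $\mathrm{dc}=O(f)$. If at most one rule applies to each configuration, the system is orthogonal.*

*Proof.* In a given string, extend each head to the maximal factor around it that is a configuration. These factors are disjoint, and each redex lies in the factor of its head.

A factor is not preceded by a left letter and not followed by a right letter. Rewriting preserves this, because a configuration neither ends in a left letter nor begins with a right letter. Hence the factors are rewritten independently, and their heights add up. Both claims follow. ∎

**Example 3.3.** Our running example is a binary counter. It has left letters $\bar0,\bar1$, heads $\mathsf c,\mathsf m$ and right letters $0,\#,\mathsf b$:
$$1\colon\ \mathsf m\#\mathsf b\to\mathsf c\#\qquad 2\colon\ \bar1\mathsf c\to\mathsf c0\qquad 3\colon\ \bar0\mathsf c\to\bar1\mathsf m\qquad 4\colon\ \mathsf m0\to\bar0\mathsf m.$$
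Each $\mathsf b$ causes one increment. Give $\mathsf c,\bar1,0$ the weights $3,2,1$, and all other letters weight $0$. Rules 2–4 decrease the total weight, and rule 1 has gap $3$. Rule 1 is applied at most $n$ times, so Lemma 2.1 yields linear complexity.

Now delete $\mathsf b$ from rule 1. Then $\bar0^k\mathsf m\#$ has height $\Theta(2^k)$, which is $\Theta(n^\alpha)$ for $k=\lfloor\alpha\log n\rfloor$. However, a start string of length $n$ can have almost $n$ digits, so the complexity is exponential.

To control such counters we need a programmable class of one-head systems.

**Definition 3.4.** A *sweeper* has a set $\Gamma$ of *cells* and disjoint sets $Q^{\rightarrow},Q^{\leftarrow}$ of *states*, which are its heads. Its left letters are $\vdash$ and $\bar x$, and its right letters are $\dashv$ and $x$, for $x\in\Gamma$. Its rules have the forms
$$\begin{aligned}
p\,x&\to\bar y\,q &&(p,q\in Q^{\rightarrow}), &\qquad p\dashv&\to q\dashv &&(p\in Q^{\rightarrow},\ q\in Q^{\leftarrow}),\\
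\bar x\,p&\to q\,y &&(p,q\in Q^{\leftarrow}), &\qquad \vdash p&\to\ \vdash q &&(p\in Q^{\leftarrow},\ q\in Q^{\rightarrow}).
\end{aligned}$$
Rules of the last form are called *turns*. There is at most one turn for each $p$, and exactly one rule for every left-hand side of the other three forms.

Sweepers are orthogonal and length-preserving. A *round* starts in $\vdash q\,\tau\dashv$, where $q\in Q^{\rightarrow}$ and $\tau\in\Gamma^s$ is the *tape*. The head runs to the right end and back in $2s+1$ steps. Then it turns, or it halts.

**Lemma 3.5.** *Let $g\ge1$ be nondecreasing. If a sweeper performs at most $g(s)$ rounds from every configuration $\vdash q\,\tau\dashv$ with $|\tau|=s$, then $\mathrm{dc}(n)=O(n\,g(n))$.*

*Proof.* Consider configurations $upv$ of length $n$. Their weight is $|v|+n$ if $p\in Q^{\rightarrow}$, and $|u|$ if $p\in Q^{\leftarrow}$. Turns have gap at most $2n$, and all other rules decrease the weight.

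After the first turn, the head stays between this $\vdash$ and the first $\dashv$ to its right. If there is no such $\dashv$, it never turns again. So there are at most $1+g(n)$ turns. Apply Lemmas 2.1 and 3.2. ∎

We describe sweepers by programs that act on a tape with several tracks. A *read-only* track is changed by no rule. Each of the following elementary instructions takes a bounded number of rounds:

- testing a regular property of the tape;
- overwriting or copying a track;
- incrementing or decrementing a binary number;
- performing one step of a one-tape Turing machine stored on a track.

A start in an arbitrary state may spoil the writable tracks. After a bounded number of rounds, however, the sweeper has halted or is at the beginning of some instruction.

Two sweepers that write on different tracks can be run in parallel by the product construction. The product halts as soon as one of them halts.

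## 4 The Watchdog Construction

The counter without $\mathsf b$ in Example 3.3 fails because nobody checks the number of its digits. We therefore run a second process in parallel. It checks this number again and again, and it halts the system if the number is too large.

Fix $\varepsilon>0$ and an integer $r\ge\max(2,2/\varepsilon)$, and put $\delta=1/(3r)$. Throughout this section, $a$ satisfies the following condition.

> $(\ast)$ The function $a$ is nondecreasing, has bounded increments, satisfies $a(k)\ge\varepsilon k$ for large $k$, and is certifiable in time $O(2^{\delta k})$.

We turn the certifying machine into a deterministic machine $V$ with one one-way infinite tape and three binary input tracks. The first track holds $1^k00\cdots$. The second begins with $1^t0$. The third holds a *witness*, from which $V$ reads the nondeterministic choices.

The usual one-tape simulation has quadratic overhead. Since $a(k)=O(k)$ and $2\delta<1/r$, we obtain:

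- **(V1)** If $V$ accepts, then $t\le a(k)$.
- **(V2)** For large $k$ and $t=a(k)$, there is a witness with which $V$ accepts in fewer than $2^{\lfloor k/r\rfloor}$ steps.

The tape of our sweeper has two read-only tracks, *claim* and *witness*. It has five writable tracks, *counter*, *sieve*, *ruler*, *clock* and *work*. For a tape with $s\ge1$ cells, let $k=\lfloor\log s\rfloor$, and let $t$ be the length of the initial block of ones on the claim track.

The procedure *Measure* first marks all cells of the sieve track and clears the ruler track. Then it repeats the following while at least two cells are marked: it deletes every other mark, so that $j$ marks become $\lfloor j/2\rfloor$, and it changes the leftmost $0$ of the ruler, if any, to $1$.

Wherever it is entered, Measure finishes within $O(k+1)$ rounds. When run from its beginning, it leaves the *correct ruler* $1^k0^{s-k}$.

The *clock* is the binary number on the clock track in those cells whose index is divisible by $r$ and whose ruler bit is $1$. With the correct ruler it has $\lfloor k/r\rfloor$ digits. The *watchdog* is the following program.

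1. Measure.
2. Fill the clock track with ones. Put on the work track the initial configuration of $V$, with ruler, claim and witness as input.
3. Measure.
4. If the clock is zero, halt. Otherwise decrement it.
5. Perform one step of $V$. Halt if the work track does not hold exactly one head of $V$, or if $V$ rejects or leaves the tape. If $V$ accepts, go to line 1. Otherwise go to line 3.

**Lemma 4.1.**

1. *If $t>a(k)$, the watchdog halts within $O((k+1)2^{k/r})$ rounds, whatever its state and the contents of the writable tracks.*
2. *For large $s$ and $t=a(k)$, there is a witness for which the watchdog, started at line 1, never halts.*

*Proof.* Cut the run at the jumps to line 1, and call the pieces *periods*.

Within a period, every execution of line 4 except possibly the first follows a complete run of Measure. It therefore sees the correct ruler, and it decreases the clock or halts. Lines 3 and 5 do not change the clock track. Hence line 4 is executed at most $2^{k/r}+1$ times, and the period has $O((k+1)2^{k/r})$ rounds.

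Every period after the first starts at line 1, so it simulates $V$ faithfully. If it ends in a jump, then $V$ has accepted without leaving the tape. In that case $V$ also accepts the input tracks extended by zeros, and (V1) gives $t\le a(k)$. Thus there are at most two periods if $t>a(k)$. This proves the first claim.

For the second claim, note that $a(k)<s$ for large $s$, and take the witness from (V2). The clock permits $2^{\lfloor k/r\rfloor}-1$ steps of $V$, and these stay within the $s$ cells. So every period ends in a jump. ∎

We can now prove the main theorem of this section.

**Theorem 4.2.** *If $a$ satisfies $(\ast)$, then some sweeper has derivational complexity $\Theta(F_a)$.*

*Proof.* Run the watchdog in parallel with a countdown on the binary number in the first $t$ cells of the counter track. In every round the countdown decrements this number, or halts if it is zero.

Consider any tape and any state. The countdown halts within $2^t+O(1)$ rounds. This is $O(2^{a(k)})$ if $t\le a(k)$, and it is bounded on the empty tape. If $t>a(k)$, the watchdog halts within $O((k+1)2^{k/r})$ rounds. This is again $O(2^{a(k)})$, because $a(k)\ge2k/r$ for large $k$. Lemma 3.5 yields $\mathrm{dc}=O(F_a)$.

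For the lower bound, let $s$ be large and $t=a(k)$. Choose the witness from Lemma 4.1(2), fill the counter with ones, and start both programs at their beginning. The resulting configuration has length $s+3$ and performs $2^{a(k)}$ rounds. Hence $\mathrm{dc}(s+3)\ge F_a(s)=\Omega(F_a(s+3))$. ∎

## 5 The Fuel Construction

A single run of Measure takes $\Theta(n\log n)$ steps, so the watchdog cannot reach functions close to linear. We return to the first version of Example 3.3, in which the letters $\mathsf b$ are consumed as fuel.

A counter with $L$ digits overflows once in $2^L$ increments. At each overflow we let a controller on these $L$ cells perform one round. The weight pays for this round, so even a corrupted controller costs only linear time. Occasionally the controller *signals*, and the head then sweeps over the remaining fuel. Only the signals have to be counted.

Throughout this section, $a$ satisfies the following condition for some $\varepsilon>0$.

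> $(\ast\ast)$ The function $a$ is nondecreasing. For large $k$ we have $a(k+1)\le a(k)+1$ and $a(k)\le(1-\varepsilon)k$. A deterministic machine computes $a(k)$ from $1^k$ in polynomial time and linear space.

Fix an integer $r\ge2/\varepsilon$. For a tape with $L$ cells put
$$k=rL,\qquad t=a(k),\qquad P=2^{k-L-t}.$$
Choose $L_0\ge1$ such that $P\ge2^L$ for all $L\ge L_0$.

The *controller* is a sweeper whose cells are large enough to store a register $z$ of $k$ bits, a second such register, and the workspace needed to compute $a(k)$. It runs the following program, beginning in a state $q_0$.

1. If $L<L_0$, halt. Otherwise erase everything except $z$, and compute $t$.
2. Count down from $P$ to zero, with one decrement per round.
3. If $z\ge2^t$, halt. Otherwise increment $z$, signal, and go to line 1.

A *signal* is a turn that ends line 3 and leads to $q_0$. A *pass* is a run from $q_0$ up to and including the next signal.

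In a pass, all work other than the countdown takes a number of rounds polynomial in $L$. So there is a constant $C$ for which the following hold.

- **(C1)** A pass is possible only if $L\ge L_0$, and it has between $P$ and $CP$ rounds.
- **(C2)** From $q_0$ and any tape there are at most $2^t$ passes. If $L\ge L_0$ and $z=0$, there are exactly $2^t$.

From other states the controller may loop without signalling. This will do no harm.

We now define a one-head system $\mathcal R$. Its *cells* are the letters $y_d$, where $y$ is a cell of the controller and $d\in\{0,1\}$ is a digit. Its alphabet consists of:

- the right letters $y_d$, $\#$, $\mathsf b$ and $\dashv$;
- the left letters $\bar y_d$, $\bar\#$, $\bar{\mathsf b}$ and the *markers* $\vdash$ and $\vdash_q$, for $q\in Q^{\rightarrow}$;
- the heads $\mathsf c,\mathsf m,\mathsf e,\mathsf f$ and the states of the controller.

The rules are as follows.

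| No. | Rule | Condition |
|---|---|---|
| 1 | $\mathsf m\#\mathsf b\to\mathsf c\#$ | |
| 2 | $\bar y_1\mathsf c\to\mathsf c\,y_0$ | |
| 3 | $\bar y_0\mathsf c\to\bar y_1\mathsf m$ | |
| 4 | $\mathsf m\,y_d\to\bar y_d\mathsf m$ | |
| 5 | $\vdash_q\mathsf c\to\ \vdash q$ | |
| 6 | the controller's rules other than turns | with $\#$ for $\dashv$, and digits unchanged |
| 7 | $\vdash p\to\ \vdash_q\mathsf m$ | $\vdash p\to\ \vdash q$ is a turn but no signal |
| 8 | $\vdash p\to\ \vdash_{q_0}\mathsf e$ | $\vdash p\to\ \vdash q_0$ is a signal |
| 9 | $\mathsf e\,x\to\bar x\,\mathsf e$ | $x$ is a cell, $\#$ or $\mathsf b$ |
| 10 | $\mathsf e\dashv\ \to\mathsf f\dashv$ | |
| 11 | $\bar{\mathsf b}\,\mathsf f\to\mathsf f\,\mathsf b$ | |
| 12 | $\bar\#\,\mathsf f\to\mathsf m\#$ | |

No rule increases the length, and at most one rule applies to each configuration. We also call the steps by rule 8 signals.

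**Lemma 5.1.** *If the derivation from a configuration of length $n$ contains at most $E$ signals, then it has $O(n(E+1))$ steps.*

*Proof.* Let $uhv$ be a configuration of length at most $n$. Let $i$ be the length of the maximal block of barred cells at the end of $u$. Let $j$ be the length of the maximal block of cells at the beginning of $v$. Define $\pi$ according to the head:

| $h$ | $\mathsf m$ | $\mathsf c$ | in $Q^{\rightarrow}$ | in $Q^{\leftarrow}$ | $\mathsf e$ | $\mathsf f$ |
|---|---|---|---|---|---|---|
| $\pi$ | $j$ | $3j+5$ | $2i+3j+3$ | $2i+j+2$ | $\lvert v\rvert+n$ | $\lvert u\rvert$ |

The weight is $6B+4O+\pi$, where $B$ counts the letters $\mathsf b$ and $\bar{\mathsf b}$, and $O$ counts the cells with digit $1$, barred or not. It is linear in $n$. The rules change it as follows:

- rules 1, 2, 4, 6, 9 and 11 decrease it by $1$;
- rule 3 decreases it by $2j+1$;
- rules 5 and 7 decrease it by $2$;
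- rule 10 replaces $\pi=|v|+n$ by $|u|<n$;
- rule 12 replaces $\pi=|u|\ge1$ by $0$;
- rule 8 increases it by at most $2n$.

Apply Lemma 2.1, with rule 8 as $\mathcal A$. ∎

**Lemma 5.2.** *The derivation from a configuration of length $n$ contains $O(2^{a(\lfloor\log n\rfloor)})$ signals.*

*Proof.* Consider a finite initial part of the derivation with $E\ge2$ signals. After the first signal the configuration has the form $u\vdash_{q_0}\mathsf e\,v$. The head never passes a marker, and $v$ contains none. So a second signal requires rule 5 to be applied at this marker.

Before that, the head runs to the first $\dashv$ and returns over a block of letters $\mathsf b$ to some $\#$. From there it must reach the marker by rules 1–4, which move it over cells only. Hence $v$ begins with $L$ cells followed by $\#\,\mathsf b^N\dashv$, for some $L$ and $N$.

From now on the derivation has the intended form. Each $\mathsf b$ increments the number formed by the $L$ digits. An overflow leaves all digits zero and starts the next round of the controller, in the state stored in the marker. So consecutive rounds are separated by exactly $2^L$ applications of rule 1.

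By (C1) we have $L\ge L_0$, and each pass after the second signal consumes at least $P2^L=2^{k-t}$ letters $\mathsf b$. Together with (C2) this gives
$$E-1\le2^t\qquad\text{and}\qquad E-2\le n\,2^{t-k}.$$

Let $\ell=\lfloor\log n\rfloor$. If $k\le\ell$, then $t\le a(\ell)$ and the first bound suffices. If $k>\ell$, then $(\ast\ast)$ gives $t-k\le a(\ell)-\ell+O(1)$, and the second bound suffices. ∎

**Theorem 5.3.** *If $a$ satisfies $(\ast\ast)$, then some orthogonal SRS without length-increasing rules has derivational complexity $\Theta(F_a)$.*

*Proof.* Lemmas 5.1, 5.2 and 3.2 show that $\mathcal R$ is orthogonal and that $\mathrm{dc}=O(F_a)$.

For large $n$, let $L$ be maximal with $C2^{rL}\le n/4$. Consider the configuration
$$\vdash_{q_0}\bar\tau\,\mathsf m\,\#\,\mathsf b^N\dashv$$
of length $n$, where $\tau$ consists of $L$ cells with all digits zero and $z=0$. We have $N\ge3n/4$.

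By (C1), the $2^t$ passes of (C2) consume at most $2^t\cdot CP\cdot2^L=C2^k\le n/4$ letters $\mathsf b$. So all of them take place, and each signal is followed by a sweep over at least $n/2$ letters. Thus $\mathrm{dc}(n)\ge2^tn/2$. Finally, $k\ge\log n-O(1)$, so $t\ge a(\lfloor\log n\rfloor)-O(1)$. ∎

For example, the theorem applies to $n\log^*n$, to $n2^{\sqrt{\log n}}$, and to $n(\log n)^q$ for every rational $q>0$. It also excludes any gap above linear complexity.

**Corollary 5.4.** *Let $h\colon\mathbb N\to\mathbb N\setminus\{0\}$ be computable, nondecreasing and unbounded. Then some orthogonal SRS satisfies $\mathrm{dc}(n)/n\to\infty$ and $\mathrm{dc}(n)=O(n\,h(n))$.*

*Proof.* Consider a machine that works in stages $i=1,2,\dots$. In stage $i$ it finds a number $k_i$ with $h(2^{k_i})\ge2^i$, and then it idles for $k_i+1$ steps. Let $a(k)$ be the number of stages completed within $\lfloor k/2\rfloor$ steps.

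Then $a$ is unbounded and satisfies $(\ast\ast)$ with $\varepsilon=1/2$. If $a(k)\ge1$, then $k_{a(k)}\le k$. Hence $2^{a(k)}\le h(2^k)$ for all $k$. Apply Theorem 5.3. ∎

## 6 Exponents and Bases

We first show that certifiability is necessary. The next lemma uses the familiar representation of terms by graphs; compare [1].

**Lemma 6.1.** *Let $f$ be the derivational or the runtime complexity of a TRS. Some nondeterministic machine accepts exactly the pairs $(n,m)$ with $f(n)\ge m$, in time polynomial in $n+m$.*

*Proof.* For $m\ge1$, guess an admissible start term of size at most $n$, and then $m$ steps. Store terms as maximally shared acyclic graphs.

Let $c$ bound the sizes of the right-hand sides. A step increases the depth by at most $c$. It is performed by copying the path to the redex and adding at most $c$ further nodes. So all graphs have at most $n+m(n+cm+c)$ nodes. Matching and restoring maximal sharing take polynomial time. ∎

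Definition 2.2 allows time $2^{O(k)}$, whereas the watchdog needs time $O(2^{\delta k})$. For linear functions $a$ this makes no difference, because a constant loss of precision changes $F_a$ only by a constant factor.

**Lemma 6.2.** *Let $\alpha>1$ be certifiable and $\delta>0$. Then some nondecreasing function $a$ with $a(k)=(\alpha-1)k+O(1)$ is certifiable in time $O(2^{\delta k})$.*

*Proof.* Let $a_0(j)=\alpha j+O(1)$ be certifiable in time $O(2^{cj})$. Choose an integer $D\ge\max(1,c/\delta)$, and put
$$a(k)=\max\bigl(\{0\}\cup\{D(a_0(j)-j)\mid 0\le j\le k/D\}\bigr).$$
This function is nondecreasing and equals $(\alpha-1)k+O(1)$. To certify $t\le a(k)$ for $t>0$, guess $j\le k/D$ and certify $j+\lceil t/D\rceil\le a_0(j)$. ∎

The main result follows.

**Theorem 6.3.** *For a real $\alpha\ge1$ the following are equivalent.*

1. *The number $\alpha$ is certifiable.*
2. *Some orthogonal length-preserving SRS has derivational complexity $\Theta(n^\alpha)$.*
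3. *Some TRS has derivational complexity $\Theta(n^\alpha)$.*
4. *Some orthogonal constructor TRS has runtime complexity $\Theta(n^\alpha)$.*
5. *Some TRS has runtime complexity $\Theta(n^\alpha)$.*

*Proof.* Clearly (2) implies (3), and (4) implies (5).

Assume (3) or (5), and let $f$ be the complexity in question. Then $a(k)=\lfloor\log\max(1,f(2^k))\rfloor$ equals $\alpha k+O(1)$. For $t\ge1$ we have $t\le a(k)$ exactly if $f(2^k)\ge2^t$. By Lemma 6.1, $a$ is certifiable in time $2^{O(k)}$. This proves (1).

Assume (1). If $\alpha=1$, the one-rule systems $\mathsf a\to\mathsf b$ and $\mathsf f(\mathsf s(x))\to\mathsf f(x)$ give (2) and (4).

If $\alpha>1$, put $\varepsilon=(\alpha-1)/2$ and take $\delta$ as in Section 4. The function $a$ of Lemma 6.2 satisfies $(\ast)$, and $F_a=\Theta(n^\alpha)$. So Theorem 4.2 gives (2).

For (4), read the states of this sweeper as binary defined symbols, and its other letters as unary constructors. Represent $upv$ by $p(u',v)$, where $u'$ is the reverse of $u$ and both words end in a constant. For instance, the rule $p\,x\to\bar y\,q$ becomes $p(X,x(Y))\to q(\bar y(X),Y)$.

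The result is an orthogonal constructor system, and every configuration is represented by a basic term. Conversely, a basic term of size $n$ behaves like a configuration of length at most $n$, since a letter on the wrong side only blocks the head. Hence $\mathrm{rc}=\Theta(n^\alpha)$. ∎

The exponential case reduces to the polynomial one.

**Theorem 6.4.** *Let $\beta>1$. Some SRS has derivational complexity $\Theta(\beta^n)$ if and only if $\log\beta$ is certifiable.*

*Proof.* If $\mathrm{dc}=\Theta(\beta^n)$, then $a(k)=\lfloor\log\max(1,\mathrm{dc}(k))\rfloor$ equals $k\log\beta+O(1)$. By Lemma 6.1 it is certifiable in time $2^{O(k)}$.

Conversely, choose an integer $D$ with $\alpha=D\log\beta>1$. Then $\alpha$ is certifiable. Let $\mathcal S$ be the sweeper of complexity $\Theta(n^\alpha)$ constructed above. Let $q_0$ be the state from which its lower bound is attained, for every large tape length.

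Add left letters $\mathsf g,\bar{\mathsf o}$, a right letter $\mathsf o$, heads $\mathsf e,\mathsf f,\mathsf h,\mathsf h'$, and the following rules, for all $x\in\Gamma$:
$$\mathsf g^D\mathsf f\to\mathsf e,\qquad \mathsf e\,\mathsf o\to\bar{\mathsf o}\bar{\mathsf o}\,\mathsf e,\qquad \mathsf e\dashv\ \to\mathsf f\dashv,\qquad \bar{\mathsf o}\,\mathsf f\to\mathsf f\,\mathsf o,$$
$$\vdash\mathsf f\to\ \vdash\mathsf h,\qquad \mathsf h\,\mathsf o\to\bar x\,\mathsf h,\qquad \mathsf h\dashv\ \to\mathsf h'\dashv,\qquad \bar x\,\mathsf h'\to\mathsf h'x,\qquad \vdash\mathsf h'\to\ \vdash q_0.$$

The string $\vdash\mathsf g^{Dm}\mathsf f\,\mathsf o\dashv$ rewrites to $\vdash q_0\,\tau\dashv$ for every tape $\tau$ of length $2^m$. So its height is $\Omega(2^{m\alpha})=\Omega(\beta^{Dm})$. This proves the lower bound.

For the upper bound, take any configuration of length $n$. Give an occurrence of $\mathsf o$ or $\bar{\mathsf o}$ the value $2^{i/D}$, where $i$ counts the letters $\mathsf g$ to its left. Double this value if the occurrence lies to the right of a head $\mathsf e$.

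No rule increases the sum of these values, and initially the sum is $O(2^{n/D})$. Only the second rule increases the length, and it does so by creating a letter $\bar{\mathsf o}$. Hence all lengths in a derivation are bounded by some $\ell=\Theta(2^{n/D})$.

Before the head becomes a state of $\mathcal S$, it changes direction $O(n)$ times and so makes $O(n\ell)$ steps. Afterwards it makes $O(\ell^\alpha)$ steps, since the new letters can only block it. As $\alpha>1$, the total is $O(\ell^\alpha)=O(\beta^n)$. Apply Lemma 3.2 to the superadditive function $\beta^n-1$. ∎

Finally, we compare certifiability with deterministic computation. Call $\alpha$ *fast* if a rational number within $2^{-m}$ of $\alpha$ is computable in deterministic time $2^{O(2^m)}$. The next proposition shows that nondeterminism cannot be dropped from Theorem 6.3 without a collapse of complexity classes.

**Proposition 6.5.** *Every fast real $\alpha>0$ is certifiable. Suppose that every certifiable real $\alpha\ge1$ is fast. Then every set $A$ of positive integers for which $m\in A$ is accepted in nondeterministic time $2^{O(2^m)}$ is decidable in deterministic time $2^{O(2^m)}$.*

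*Proof.* For the first claim, approximate $\alpha$ by a nonnegative rational $\alpha'$ using $m=\lceil\log(k+1)\rceil$, and put $a(k)=\lfloor k\alpha'\rfloor$.

For the second claim, treat the even and the odd elements of $A$ separately. So assume that all elements have the same parity. Put
$$\alpha=1+\sum_{m\in A}2^{-m},\qquad a(k)=\Bigl\lfloor k+k\sum_{m\in A,\ 2^m\le k}2^{-m}\Bigr\rfloor.$$
Then $a(k)=\alpha k+O(1)$. We can certify $t\le a(k)$ in time $2^{O(k)}$ by guessing elements of $A$ together with their accepting computations. So $\alpha$ is certifiable, and hence fast.

Let $m\ge1$ have the given parity. The fractional part of $2^m\alpha$ is at most $1/3$, and its integer part is odd exactly if $m\in A$. An approximation of $\alpha$ to within $2^{-m-3}$ therefore decides whether $m\in A$. ∎

**Example 6.6.** The numbers $\sqrt2$, $\pi/2$ and $e-1$ are fast. So $n^{\sqrt2}$, $n^{\pi/2}$ and $n^{e-1}$ are derivational complexities of orthogonal length-preserving SRSs.

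## 7 Conclusion

We have determined the exponents and the bases that occur as derivational complexities of string rewrite systems. For polynomial exponents, neither term structure, nor nondeterminism, nor the restriction to basic start terms changes the answer. Below $n^2$ we have realised a large class of functions, which come arbitrarily close to linear.

We have not characterised all derivational complexities. For a function $F_a$ above $n^{1+\varepsilon}$, where $a$ has bounded increments, Lemma 6.1 requires that $a$ be certifiable in time $2^{O(k)}$, up to an additive constant. Theorem 4.2 assumes time $O(2^{\delta k})$. Lemma 6.2 bridges this difference for powers of $n$ only. Close to linear complexity, the distance between the two kinds of condition is larger.

We close with related work. The closest results are those of Kobayashi [8, 9] and Talambutsa [13]. Rational exponents, easily computable exponents above $2$ and easily computable bases are theirs, and we make no claim on individual low growth rates treated there.

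The analogous question for Dehn functions of groups was studied by Sapir, Birget and Rips [12], Ol'shanskii [10] and Sapir [11]. The idea of reading the digits of $\alpha$ off a complexity function comes from [12] and [8]. A rescaling like that of Lemma 6.2 appears in [11]. Certifiable reals are a doubly exponential analogue of Ko's NP real numbers [7].

Among the tools, Lemma 2.1 is due to Hirokawa and Moser [4]. The separation of left and right letters and the amortised analysis of a binary counter are folklore. Forcing an arbitrary configuration to start a fresh, valid computation goes back at least to Hooper [6]. Hartmanis's gap theorem for one-tape machines below time $n\log n$ [3] suggests why the construction of Section 5 has to erase letters.
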